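\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Universality of Load Balancing Schemes\\ at Arbitrarily Heavy Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tasks arrive at rate $N-\gamma_N$ to $N$ parallel unit-rate exponential servers. Under the JIQ($d$) scheme a task joins an idle server if one exists, and otherwise the shortest queue in a random sample of mean size $d=d_N\in[1,N]$. We identify the diffusion limit of the number of waiting tasks for all sample sizes and all spare capacities $\gamma_N=o(\sqrt N)$, however fast these may vanish, both from general initial states and in steady state. The limit agrees with that of Join-the-Shortest-Queue (JSQ) if and only if $\gamma_N+(d_N-1)/\gamma_N\to\infty$. When $\gamma_N\to0$ and $(d_N-1)/\gamma_N\to c$, it is a diffusion with drift $c/(e^{cx}-1)-1$, whose stationary law is that of a sum of independent exponentials with rates $1$ and $1+c$. As a consequence, JIQ($d_N$) attains the mean sojourn time of JSQ asymptotically, uniformly over all stable loads, if and only if $d_N\to\infty$.
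\end{abstract}

\section{Introduction}

This paper determines how far into heavy traffic the universality of idle-first load balancing extends. The setting is a pool of $N$ identical exponential servers, each with its own queue, fed by one dispatcher. Join-the-Shortest-Queue (JSQ) minimizes delay in this setting \cite{Winston}, but it needs every queue length at every arrival. Two cheaper rules are to pick the shortest of $d$ sampled queues \cite{Mitz,VDK}, and to pick an idle server when possible and a random server otherwise, which is called Join-the-Idle-Queue (JIQ) \cite{Lu}. The JIQ($d$) schemes of Mukherjee, Borst, van Leeuwaarden and Whiting \cite{MBLW} combine the two: idle servers come first, and sampling is the fallback. They range from JIQ at $d=1$ to JSQ at $d=N$.

Whether $d$ matters depends on the spare capacity $\gamma_N$, the total service rate minus the arrival rate. In the Halfin--Whitt regime $\gamma_N=\beta\sqrt N$, Eschenfeldt and Gamarnik \cite{EG} found the diffusion limit of JSQ, and Braverman \cite{Brav} extended it to steady state. The main theorem of \cite{MBLW} says that every JIQ($d$) scheme has this same limit on finite time intervals.

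At heavier loads the limits are one-dimensional. Zhao, Banerjee and Mukherjee \cite{ZBM} obtained a Bessel process with drift for JSQ when $\gamma_N$ is a power of $N$ with exponent in $(0,1/2)$. For constant $\gamma_N$, the non-degenerate slowdown regime \cite{Atar}, Gupta and Walton \cite{GW} proved a limit for JSQ and proposed a different one for JIQ. The closest work to ours is the recent paper of You \cite{You}. It proves stationary universality for a large class of idle-first policies when $1\ll\gamma_N\ll\sqrt N$ or $\gamma_N=\beta\sqrt N$. For constant $\gamma_N$ it finds the stationary limits for JSQ, for policies that give priority to one-task queues, and for fallback rules that do not depend on $N$. It also gives process limits for initial laws bounded by a constant multiple of the stationary law.

These results all keep $\gamma_N$ away from zero. For $\gamma_N$ a negative power of $N$, an exponential stationary limit is known for JSQ \cite{JHM}, and for pure sampling schemes if the decay is fast enough \cite{HM}. With a fixed number of servers, JIQ is known not to be heavy-traffic optimal \cite{Zhou}. Schemes that consult queue lengths for a vanishing fraction of the tasks, without priority for idle servers, are studied in \cite{AW,BBL}.

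We treat all sequences $\gamma_N=o(\sqrt N)$ and all $d_N$. As in the $(1+\beta)$-choice process \cite{PTW}, we let $d_N$ be a real number, the mean sample size. The results go beyond the work above in three ways.

First, we solve the regime $\gamma_N\to0$, with no condition on the rate. There JIQ has twice the mean delay of JSQ, while JIQ($2$) is asymptotically optimal. The transition occurs when a fraction of order $\gamma_N$ of the tasks take a second sample, and we find the limit throughout this window. Thus for fixed $d>1$, universality is lost when the spare capacity is of order one and returns when it vanishes.

Second, the process limits hold for general initial states, as in \cite{MBLW}. This includes deterministic states, which the domination condition of \cite{You} excludes.

Third, since no sequence is left out, we obtain a necessary and sufficient condition for universality, and a delay guarantee that holds simultaneously for all arrival rates. The policy class of \cite{You} is broader than ours, and Remark~\ref{rem:known} lists the cases of our theorems that were already known.

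Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:coupling} derives a correlation inequality from the coupling of \cite{MBLW}. The process limit is proved in Section~\ref{sec:conv} and the stationary limit in Section~\ref{sec:steady}. Section~\ref{sec:concl} closes with open questions.

\section{Model description}\label{sec:model}

There are $N\ge2$ first-come first-served queues with infinite buffers and unit-rate exponential service. Tasks arrive as a Poisson process of rate $\lambda=N-\gamma$, where $0<\gamma<N$. Let $d\in[1,N]$ be real, with fractional part $\{d\}$. Under JIQ($d$) a task goes to an idle server if there is one. Otherwise the dispatcher samples $\lfloor d\rfloor+1$ distinct servers with probability $\{d\}$, and $\lfloor d\rfloor$ with the remaining probability, uniformly at random. It then picks a shortest queue in the sample. Both $\gamma$ and $d$ may depend on $N$, and we usually drop the subscript.

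Let $x_i$ be the number of tasks at server $i$, and let $y_i=(x_i-1)^+$ be the number waiting there. With $Q_k=\#\{i:x_i\ge k\}$, the vector $\bQ=(Q_k)_{k\ge1}$ is a Markov chain. We write
\[
S=\sum_i x_i,\quad Y=\sum_i y_i,\quad I=N-Q_1,\quad \chi=\ind\{I>0\},\quad R=Q_2,\quad U=Y-R ,
\]
so that $S-N=Y-I$. The space scale, the time scale and the scaled process are
\[
L=N/\gamma,\qquad \Theta=N/\gamma^2,\qquad X^N(t)=Y(\Theta t)/L .
\]

Next we describe the limiting drift. Put $\varphi_d(s)=(1-\{d\})s^{\lfloor d\rfloor}+\{d\}s^{\lfloor d\rfloor+1}$, and for $\rho\in[0,1]$ let
\[
\sigma_0(\rho)=1,\qquad \sigma_k(\rho)=\rho\,\varphi_d(\sigma_{k-1}(\rho)),\qquad m_d(\rho)=\sum_{k\ge1}\sigma_k(\rho).
\]
This is the equilibrium profile used in \cite{You}. For $k\ge1$, $\sigma_k$ is an increasing homeomorphism of $[0,1]$ with $\sigma_k(\rho)\le\rho^k$. Hence $m_d$ is an increasing homeomorphism from $[0,1)$ onto $[0,\infty)$. Let $\rho_d$ be its inverse, and let $\rho_\infty(m)=\min\{m,1\}$. Every sequence $(\gamma_N,d_N)$ has a subsequence of one of three types, and for $x>0$ we define $b(x)$ accordingly:
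\begin{enumerate}[(a)]
\item $\gamma_N\to\infty$. Then $b(x)=1/x$.
\item $\gamma_N\to\gamma_*\in(0,\infty)$ and $d_N\to d_*\in[1,\infty]$. Then $b(x)=\gamma_*^{-1}\big(1/\rho_{d_*}(x/\gamma_*)-1\big)$.
\item $\gamma_N\to0$ and $(d_N-1)/\gamma_N\to c\in[0,\infty]$. Then $b(x)=c/(e^{cx}-1)$, read as $1/x$ if $c=0$ and as $0$ if $c=\infty$.
\end{enumerate}
In each case $b$ is continuous and non-increasing on $(0,\infty)$, with $0\le b(x)\le1/x$. We set $b(0)=0$.

\begin{theorem}\label{th:main}
Let $\gamma_N=o(\sqrt N)$ and assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Suppose that $X^N(0)\Rightarrow X(0)$, that $I(0)/L\to0$ in probability, and that for every $\varepsilon>0$
\begin{equation}\label{eq:init}
\lim_{a\to\infty}\limsup_{N\to\infty}\PP\Big(\sum_{k>2+a/\gamma}Q_k(0)>\varepsilon L\Big)=0 .
\end{equation}
Then $I(\Theta\,\cdot)/L\Rightarrow0$ and $X^N\Rightarrow X$ in $D[0,\infty)$, where $X$ is the pathwise unique non-negative solution of
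\begin{equation}\label{eq:sde}
X(t)=X(0)+\sqrt2\,W(t)-t+\int_0^t b(X(s))\,ds+\ell(t).
\end{equation}
Here $W$ is a standard Brownian motion independent of $X(0)$, and $\ell$ is continuous and non-decreasing, with $\ell(0)=0$ and $\int_0^\infty\ind\{X(t)>0\}\,d\ell(t)=0$.
\end{theorem}

\begin{theorem}\label{th:steady}
Let $\gamma_N=o(\sqrt N)$ and assume {\rm(a)}, {\rm(b)} or {\rm(c)}. In steady state, $Y/L$ converges in distribution to the law $\mu_b$ with density proportional to $\exp(-x+\int_1^xb)$ on $(0,\infty)$. The means converge, and in cases {\rm(b)} and {\rm(c)} all moments converge.
\end{theorem}

In case (c) with $0<c<\infty$, the density of $\mu_b$ is $(1+1/c)(1-e^{-cx})e^{-x}$. For all $c\in[0,\infty]$, $\mu_b$ is the law of $E_1+E_2/(1+c)$ with $E_1,E_2$ independent standard exponentials. By Little's law, the mean waiting time is then asymptotic to $\gamma_N^{-1}\big(1+1/(1+c)\big)$.

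Let $T_N(d,\lambda)$ denote the stationary mean sojourn time, so that $T_N(N,\lambda)$ refers to JSQ.

\begin{corollary}\label{cor}
\begin{enumerate}[\normalfont(i)]
\item Let $\gamma_N=o(\sqrt N)$. The ratio of the stationary mean waiting times under JIQ($d_N$) and JSQ tends to one if and only if
\begin{equation}\label{eq:crit}
\gamma_N+\frac{d_N-1}{\gamma_N}\to\infty .
\end{equation}
In each of the cases {\rm(a)--(c)}, the two schemes have the same diffusion limit if and only if \eqref{eq:crit} holds.
\item Let $r_N(d)=\sup_{0<\lambda<N}T_N(d,\lambda)/T_N(N,\lambda)$. Then $r_N(1)\to2$, and
\[
\limsup_{N\to\infty}r_N(d)\le e^{1/(d-1)}\qquad\text{for every integer }d\ge2 .
\]
Moreover $r_N(d_N)\to1$ if and only if $d_N\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
In case (a), condition \eqref{eq:init} says that $U(0)/L\to0$ in probability, the analogue of the initial condition in \cite{MBLW}. In cases (b) and (c) it says that queues much longer than $1/\gamma$ hold a negligible number of tasks. The initial profile need not be close to equilibrium, and $X(0)=0$ is allowed.

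The term $\ell$ vanishes except in case (c) with $c=\infty$. Indeed, in all other cases $b$ is not integrable at $0$. Since $\int_0^tb(X)\,ds<\infty$, the occupation times formula forces the right local time of $X$ at $0$ to vanish, and this local time equals $2\ell$ by Tanaka's formula.
\end{remark}

\begin{remark}\label{rem:known}
Convergence in distribution and of means in Theorem~\ref{th:steady} is due to You \cite{You} in case (a). So is case (b) with constant $\gamma$, for JSQ and for fixed $d$ (with sampling with replacement), where \cite{You} obtains moments of order less than two. The drifts in those cases, and the process limits from dominated initial laws, are also in \cite{You}. For JSQ, earlier instances of cases (a) and (b) are in \cite{ZBM} and \cite{GW}, and the stationary limit in case (c) with power-law $\gamma_N$ is in \cite{JHM}. Our proofs do not rely on these results.
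\end{remark}

\section{Coupling and stochastic ordering}\label{sec:coupling}

In this section $N$ is fixed. Let $\A$ be the generator, and put $\Gamma(f,g)=\A(fg)-f\A g-g\A f$ and $\Gamma(f)=\Gamma(f,f)$. Thus $\Gamma(f,g)$ sums, over all transitions, the rate times the product of the jumps of $f$ and $g$. The idle count $I$ rises at rate $N-I-R$ and falls at rate $\lambda\chi$. The count $Y$ rises at rate $\lambda(1-\chi)$ and falls at rate $R$. The processes $I$ and $(Q_k)_{k\ge2}$ never jump together, and $\A S=I-\gamma$.

Let $\theta=\min\{d-1,1\}$, the probability that a sample has more than one server. Let $\pi(j)$ be the probability that the sample lies inside a given set of $j$ servers. Then
\begin{equation}\label{eq:pi}
\pi(Ns)\le\varphi_d(s)\le s-\theta s(1-s),\qquad
\pi(Ns)=s-\tfrac{N}{N-1}\,\theta s(1-s)\ \text{ if }d\le2 .
\end{equation}
Write $\iota$ for the server that an arrival would join, and $\E_\iota$ for the average over $\iota$ in a given state. If $I=0$, then $x_\iota\ge k$ with probability $\pi(Q_k)\le Q_k/N$. Hence
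\begin{equation}\label{eq:dom}
N\,\E_\iota f(x_\iota)\le(1-\chi)\sum_if(x_i)\qquad\text{for non-decreasing $f$ with }f(0)=0 .
\end{equation}
In particular $\A\sum_ix_i^2\le2N-2\gamma S/N$. So the Euclidean norm of $x$ has bounded jumps and a drift below a negative constant outside a finite set. The chain is therefore positive recurrent, and $S$ has a finite exponential moment in steady state \cite{Hajek}. As the jump rates are bounded, $\E\A f=0$ in steady state for every $f$ of polynomial growth. For example, $\E I=\gamma$ and $\E R=\lambda\PP(I=0)$.

\subsection{The coupling construction}

States are ordered componentwise in $\bQ$, and the word \emph{increasing} refers to this order, in the weak sense. The next result uses the rank coupling of \cite{MBLW}. We include the short proof.

\begin{proposition}\label{prop:couple}
Two JIQ($d$) systems with $\bQ(0)\le\bQ'(0)$ and arrival rates $\lambda\le\lambda'$ can be coupled so that $\bQ(t)\le\bQ'(t)$ for all $t$. This remains true with a common finite buffer. If $\lambda=\lambda'$ and the buffers are infinite, then $S'(t)-S(t)$ is non-increasing.
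\end{proposition}

\begin{proof}
Sort the servers of each system by increasing queue length. Then $\bQ\le\bQ'$ means $x_j\le x_j'$ for all $j$, and re-sorting preserves this relation. Use a common unit-rate departure clock for each rank, common arrival epochs at rate $\lambda$, and common samples of ranks. The second system receives extra arrivals at rate $\lambda'-\lambda$, which cannot break the order.

A departure applies the same non-decreasing map to the same rank in both systems. So does a common arrival, unless only the first system has an idle server. In that case $x_1+1=1\le x_1'$, and the order again survives. Finally, a departure from the first system is always accompanied by one from the second, which gives the last claim.
\end{proof}

\subsection{Positive correlations}

Harris \cite{Harris} proved the following. Consider a continuous-time chain on a finite partially ordered set whose semigroup preserves increasing functions and whose jumps are all between comparable states. If every two increasing functions have non-negative covariance at time $0$, then the same is true at all times.

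\begin{proposition}\label{prop:assoc}
In steady state, $\Cov(f,g)\ge0$ for all increasing $f,g$ of polynomial growth. Moreover, let $\psi$ be non-decreasing and let $\psi(S)-f$ be increasing, where $\psi$ and $f$ have polynomial growth. Then
\begin{align}
\gamma\,\E f&\le\E[fI]+\lambda\,\E[\psi(S+1)-\psi(S)],\label{eq:cov1}\\
\PP(I>0)\,\E\psi(S)&\le\E[\psi(S)\chi]+\lambda\,\E[\psi(S+1)-\psi(S)].\label{eq:cov2}
\end{align}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:couple}, Harris's theorem applies to the finite-buffer system started empty. Let the buffer size tend to infinity, and then time. Both limits hold in total variation, so the first claim follows for bounded functions, and then in general by truncation.

The function $\sum_{j\le S}\psi(j)$ has drift $\lambda(\psi(S+1)-\psi(S))+(I-\gamma)\psi(S)$. Therefore
\[
-\Cov(\psi(S),I)=\lambda\,\E[\psi(S+1)-\psi(S)].
\]
Both $I$ and $I-\chi$ are decreasing. Hence $-\Cov(f,I)$ and $-\Cov(\psi(S),\chi)$ are at most $-\Cov(\psi(S),I)$.
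\end{proof}

We will combine these inequalities with the identity
\begin{equation}\label{eq:I2}
\A\tbinom I2=I(N-I-R)-\lambda(I-\chi)=I(\gamma-I-R)+\lambda\chi .
\end{equation}
Since $\E I^2\ge\gamma^2$, it gives $\E[IR]\le\lambda\PP(I>0)$. Now \eqref{eq:cov1} with $\psi(S)=S$ and $f=R$ yields $\gamma\PP(I=0)\le1+\PP(I>0)$. So for all $N$, $\gamma$ and $d$, the stationary probability of waiting satisfies
\begin{equation}\label{eq:wait}
\PP(I=0)\le\frac2{1+\gamma},\qquad\text{and hence}\qquad\E R\le2L .
\end{equation}

\subsection{Discussion}

In \cite{MBLW} the coupling compares different schemes and transfers the known limit of JSQ to all of them. That route is closed here, because the limits differ. We instead compare a scheme with itself. This lets us truncate the initial state, and it yields Proposition~\ref{prop:assoc}.

Quadratic test functions such as \eqref{eq:I2} are the usual tool for stationary bounds \cite{ES}. The difficulty with them is to control the product of congestion and idleness; see \cite{You} for a different solution. Inequality \eqref{eq:cov1} lets us replace total congestion in that product by a smaller function $f$, chosen so that $\E[fI]$ follows from \eqref{eq:I2}. The resulting bounds remain of the right order as $\gamma\to0$.

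\section{Convergence on diffusion scale}\label{sec:conv}

Throughout this section $\gamma=o(\sqrt N)$, so that $\Theta\to\infty$, $N\Theta=L^2$ and $\gamma=o(L)$. Until the last step of the proof of Theorem~\ref{th:main}, we replace \eqref{eq:init} by the stronger assumption that, for some constant $a$,
\begin{equation}\label{eq:bdd}
\max_ix_i(0)\le2+a/\gamma .
\end{equation}
Fix $T,\kappa>0$ and let $\tau_\kappa=\inf\{t:X^N(t)>\kappa\}$. Given a constant $\kappa'$ and a sequence $\varepsilon_N\to0$, let $\cS$ be the set of states with $Y\le\kappa L$, $I\le\varepsilon_NL$ and
\[
U\le\varepsilon_NL\quad\text{in case (a)},\qquad\quad
\sum_ix_i^2\le\kappa'N/\gamma^2\quad\text{in cases (b) and (c)}.
\]
Let $\tau=T\wedge\inf\{t:\bQ(\Theta t)\notin\cS\}$. The proof rests on two lemmas. The first says that tasks do not pile up in a few long queues. The second identifies the average number of idle servers.

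\begin{lemma}\label{lem:local}
We have $\sup_{t\le T}I(\Theta t)/L\to0$ in probability, even without \eqref{eq:bdd}. Under \eqref{eq:bdd}, for every $\varepsilon>0$ one can choose $\kappa'$ and $(\varepsilon_N)$ so that $\limsup_N\PP(\tau<T\wedge\tau_\kappa)\le\varepsilon$.
\end{lemma}

\begin{lemma}\label{lem:avg}
For every such choice and every $g\in C_c^\infty(0,\infty)$,
\[
\E\sup_{t\le\tau}\Big|\int_0^tg(X^N(s))\Big(\frac{I(\Theta s)}\gamma-b(X^N(s))\Big)ds\Big|\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Uniqueness.} A solution of \eqref{eq:sde} has quadratic variation $2t$, so it spends zero Lebesgue time at $0$. Let $X,X'$ be solutions driven by the same $W$. On an interval where $X>X'$, the regulator of $X$ is constant and $b(X)\le b(X')$ almost everywhere. By symmetry, $|X-X'|$ is non-increasing. This gives pathwise uniqueness, and uniqueness in law by the Yamada--Watanabe argument.

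\emph{Tightness.} Assume \eqref{eq:bdd}, and put $\Lambda^N(t)=\gamma^{-1}\int_0^tI(\Theta s)\,ds$. Since $\A S=I-\gamma$, Lemma~\ref{lem:local} gives, uniformly on $[0,T]$,
\begin{equation}\label{eq:decomp}
X^N(t)=X^N(0)+M^N(t)-t+\Lambda^N(t)+o_P(1).
\end{equation}
Here $M^N$ is a martingale with jumps of size $1/L$ and predictable quadratic variation $\int_0^t\big(2-(\gamma+I(\Theta s))/N\big)ds$. In particular $(M^N)$ is $C$-tight.

Let $\eta>0$ and apply Lemma~\ref{lem:avg} with $g=1$ on $[\eta,\kappa]$. On any subinterval of $[0,\tau]$ where $X^N>\eta$, the increment of $\Lambda^N$ is at most $b(\eta)$ times the length, up to a uniform $o_P(1)$ error. Split $[s,t]$ at the last visit of $X^N$ to $[0,\eta]$, if there is one, and recall that $\Lambda^N$ is non-decreasing. We obtain, uniformly over $s\le t\le\tau$,
\[
|X^N(t)-X^N(s)|\le\eta+\sup_{r\in[s,t]}|M^N(t)-M^N(r)|+(1+b(\eta))(t-s)+o_P(1).
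\]
With $s=0$ and $\eta=1$, this bounds $X^N(\tau)$ by a tight quantity that does not depend on $\kappa$, plus $o_P(1)$. By Lemma~\ref{lem:local}, $\limsup_N\PP(\tau<T)$ can therefore be made arbitrarily small, by choosing first $\kappa$ and then $\kappa'$ and $(\varepsilon_N)$. Taking $\eta$ small shows that $(X^N)$ is $C$-tight, and so is $(\Lambda^N)$ by \eqref{eq:decomp}.

\emph{Identification.} Let $(X,M,\Lambda)$ be a subsequential limit. The predictable quadratic variation of $M^N$ equals $2t-(\gamma/N)(t+\Lambda^N(t))$ and tends to $2t$. The fourth moments of $M^N(t)$ are bounded. So $M$ and $M^2-2t$ are martingales for the filtration of $(X,M)$, and $M=\sqrt2W$. By Lemma~\ref{lem:avg}, $g(X)\,d\Lambda=g(X)b(X)\,dt$ for all $g\in C_c^\infty(0,\infty)$. Hence $\ind\{X>0\}\,d\Lambda=b(X)\,dt$, and \eqref{eq:sde} holds with $d\ell=\ind\{X=0\}\,d\Lambda$.

This proves the theorem under \eqref{eq:bdd}. Applied to evenly filled initial states, it also shows that \eqref{eq:sde} has a solution, necessarily strong, from every starting point.

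\emph{General initial states.} Delete all initial tasks in positions $k>2+a/\gamma$, and let $X^{N,a}$ be the resulting scaled process. By Proposition~\ref{prop:couple},
\[
0\le X^N(t)-X^{N,a}(t)\le L^{-1}\sum_{k>2+a/\gamma}Q_k(0)\qquad\text{for all }t .
\]
Any subsequence has a further one along which $X^{N,a}(0)$ converges in law for every integer $a$. Then $X^{N,a}\Rightarrow X^a$, a solution of \eqref{eq:sde}. By \eqref{eq:init}, $X^a(0)\Rightarrow X(0)$ as $a\to\infty$. Solutions are $1$-Lipschitz in their starting point, so $X^a\Rightarrow X$. The last display and \eqref{eq:init} now give $X^N\Rightarrow X$.
\end{proof}

\subsection{Control of long queues}

For $0<u\le1/2$ let $F=F_u=N^{-1}\sum_i(1-u)^{x_i}$. Then
\[
\A F=\frac u{1-u}\Big(F-\frac IN\Big)-\frac{\lambda u}N\,\E_\iota(1-u)^{x_\iota}.
\]
The last average equals $1$ if $I>0$, and lies in $[F,F+\theta]$ if $I=0$. It follows that
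\begin{gather}
u^2F-u(3\chi+\theta)\ \le\ \A F\ \le\ 2u^2F-u\chi(1-F)+u\gamma/N,\label{eq:F}\\
\Gamma(F)\le u^2(3F+\chi+\theta)/N .\label{eq:GF}
\end{gather}

Long queues lose arrivals either to a second sample or to an idle server. When second samples are rare, the lower bound in \eqref{eq:F} shows that idle servers must appear often. The next lemma combines the two effects. For an integer $K\ge2$ and $\delta>0$, put
\[
J_\delta=\frac1N\sum_i\Big(\cosh\frac{\delta(x_i-K)^+}K-1\Big).
\]

\begin{lemma}\label{lem:lyap}
For $0<\delta\le1/60$ there is a function $G_\delta$ with $J_\delta/2\le G_\delta\le J_\delta$ such that, for an absolute constant $C$,
\[
K^2\A G_\delta\le\frac\delta{20}(1-J_\delta)+\delta J_\delta\ind\{S>NK/4\},\qquad
K^2\,\Gamma(G_\delta)\le\frac CN(1+J_{2\delta}).
\]
\end{lemma}

\begin{proof}
Write $J=J_\delta$, $\epsilon=\delta/K$, $f(x)=\cosh(\epsilon(x-K)^+)-1$ and $\nabla f(x)=f(x+1)-f(x)$. Then $\nabla f$ is non-decreasing and vanishes below $K$, and
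\[
\epsilon f\le\nabla f\le2\epsilon(f+1),\qquad \nabla f(x)-\nabla f(x-1)\le2\epsilon^2(f(x)+1).
\]
Let $\mathcal B=\{S\le NK/4\}$. On $\mathcal B$ we have $Q_K\le N/4$, so \eqref{eq:pi} gives $\pi(Q_k)\le(1-\theta/2)Q_k/N$ for $k\ge K$. Together with \eqref{eq:dom}, this yields
\[
K^2\A J\le2\delta^2(J+1)-\delta KJ\max\{\chi,\ \tfrac\theta2\ind_{\mathcal B}\}.
\]
If $\theta K\ge1/4$, the drift bound follows with $G_\delta=J$.

If $\theta K<1/4$, take $G_\delta=J(1-\delta F/4)$ with $F=F_{1/K}$. Jumps of $F$ are at most $1/(NK)$, so \eqref{eq:dom} gives $|\Gamma(J,F)|\le4\epsilon(J+1)/(NK)$. By the product rule and \eqref{eq:F},
\begin{align*}
K^2\A G_\delta&\le3\delta^2(J+1)-(1-\tfrac\delta4)\delta K\chi J-\tfrac\delta4J(F-3K\chi-\theta K)\\
&\le\tfrac\delta{20}(J+1)-\tfrac\delta4J(F-\tfrac14).
\end{align*}
On $\mathcal B$, Jensen's inequality gives $F\ge(1-1/K)^{K/4}>0.7$. Off $\mathcal B$ we use $F\ge0$. The drift bound follows.

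In both cases a jump of $G_\delta$ is at most that of $J$ plus $J/(NK)$ in absolute value. By \eqref{eq:dom} and $\cosh^2v\le\cosh2v$, we have $\Gamma(J)\le8\epsilon^2(1+J_{2\delta})/N$ and $J^2\le1+J_{2\delta}$. The total jump rate is at most $2N$, which gives the second bound.
\end{proof}

We also need a maximal inequality. Let $\zeta$ be a bounded stopping time before which the chain stays in a finite set. Suppose that $G\le r$ initially, and that before $\zeta$ we have $\A G\le0$ whenever $G\ge r$. Since $\A((G-r)^+)^2\le2(G-r)^+\A G+\Gamma(G)$, optional stopping gives
\begin{equation}\label{eq:max}
\PP\Big(\sup_{t\le\zeta}G(t)\ge r+h\Big)\le h^{-2}\,\E\int_0^\zeta\Gamma(G)\,dt .
\end{equation}
From now on, $C$ denotes constants that may depend on all fixed parameters but not on $N$, and $N$ is large.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $f(I)=((I-\gamma)^+)^4$. Bounding the upward rate of $I$ by $N-I$ gives
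\[
\A f\le1-4f+12N\big((I-\gamma)^++1\big)^2\le CN^2 .
\]
Since $N^2\Theta=o(L^4)$ and $I(0)=o_P(L)$, optional stopping proves the first claim. For the second, let $\zeta=\Theta(T\wedge\tau_\kappa)$.

\emph{Cases (b) and (c).} Let $K=\lceil4+(4\kappa+a)/\gamma\rceil$, which is of order $1/\gamma$. Then $J_\delta=0$ initially, and $S\le NK/4$ before $\zeta$. Lemma~\ref{lem:lyap} with $\delta=1/60$ gives $\E\int_0^\zeta J_{1/60}\,dt\le\Theta T$. Now apply \eqref{eq:max} to $G_{1/120}$ with $r=1$:
\[
\PP\Big(\sup_{t\le\zeta}G_{1/120}\ge1+h\Big)\le\frac{C\Theta}{NK^2h^2}\le\frac C{h^2}.
\]
Since $\sum_ix_i^2\le CNK^2(1+J_{1/120})$, a large $\kappa'$ suffices.

\emph{Case (a).} For $r\in\{2,4\}$ put
\[
V_r=\sum_i\big(r^{y_i}-1-(r-1)y_i\big),\qquad G^{(r)}=w\,(V_r+\kappa L),\qquad w=(1+9/N)^{-Y}.
\]
Then $U\le V_2$, and $V_r=0$ initially by \eqref{eq:bdd}. While $Y\le\kappa L+1$, we have $w=1-o(1)$ uniformly.

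Suppose $Y\le\kappa L$. By \eqref{eq:dom}, an arrival that must wait raises $V_r$ on average by at most $(r-1)(V_r+(r-1)Y)/N\le9(V_r+\kappa L)/N$. So arrivals do not raise $G^{(r)}$ on average. Departures lower $V_r$ at total rate at least $V_r/2$. Since $R\le\kappa L\le N/36$,
\[
\A G^{(r)}\le w\big(9R(V_r+\kappa L)/N-V_r/2\big)\le w\big(9\kappa^2L/\gamma-V_r/4\big).
\]
With $r=4$, this gives $\E\int_0^\zeta V_4\,dt\le C\Theta L$.

Fix $\eta\in(0,1)$ and stop also when $V_2\ge\eta L$. Before that time $\Gamma(G^{(2)})\le C(V_4+L)$ by \eqref{eq:dom}, and $\A G^{(2)}\le0$ whenever $G^{(2)}\ge(\kappa+\eta/2)L$. At that time $G^{(2)}\ge(\kappa+3\eta/4)L$. By \eqref{eq:max},
\[
\PP\Big(\sup_{t\le\zeta}U\ge\eta L\Big)\le\frac{C\Theta L}{\eta^2L^2}=\frac C{\eta^2\gamma}\to0 .
\]
So any sequence $\varepsilon_N$ that tends to zero slowly enough will do.
\end{proof}

\subsection{Averaging with non-vanishing spare capacity}

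In the next two subsections $X=Y/L$ is regarded as a function of the state, and $s_k=Q_{k+1}/N$ for $k\ge1$, with $s_0=1$. For a function $f=f_N$ of the state, put
\[
\av f=\E\int_0^\tau f(\bQ(\Theta t))\,dt .
\]
We write $f\approx f'$ if $\E\sup_{t\le\tau}|\int_0^t(f-f')(\bQ(\Theta s))\,ds|\to0$. Let $\|H\|$ be the maximum of $|H|$ over $\cS$ and the states one jump away. Dynkin's formula and Doob's inequality give
\begin{equation}\label{eq:dynkin}
|\av{\A H}|\le2\|H\|/\Theta,\qquad\text{and}\qquad
\A H\approx0\ \text{ if }\ \|H\|+\max_\cS\Gamma(H)=o(\Theta).
\end{equation}
Taking $H=S-N$, we get
\begin{equation}\label{eq:avI}
\av\chi\le\av I\le C\gamma .
\end{equation}
So $f\approx0$ whenever $|f|\le o(1)(1+I/\gamma)$ uniformly on $\cS$. All pointwise estimates below are on $\cS$. In cases (b) and (c), the Cauchy--Schwarz inequality $Y^2\le R\sum_ix_i^2$ gives
\begin{equation}\label{eq:s1}
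s_1\ge\eta^2/\kappa'\qquad\text{when }X\ge\eta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:avg} in cases {\rm(a)} and {\rm(b)}]
As observed in \cite{GW}, the idle count behaves like a fast single-server queue. To use this, let $f$ be a uniformly bounded function of $(Q_k)_{k\ge2}$ with jumps at most $C/L$, and let $H=f\binom{I+1}2/N$. Then
\[
\A H=f\Big(1-s_1-s_1I+\frac{I(\gamma-1-I)}N\Big)+\frac1N\binom{I+1}2\A f .
\]
When $I>0$, only departures change $f$, so $|\A f|\le CR/L\le C$. Also $(\gamma I+I^2)/N\le(\gamma^2/N+\varepsilon_N)I/\gamma$. Finally, $\|H\|$ and $\Gamma(H)$ are at most $C(\varepsilon_NL+2)^2/N=o(\Theta)$. Therefore
\begin{equation}\label{eq:balance}
f\,s_1I\approx f\,(1-s_1).
\end{equation}

\emph{Case (a).} Here $s_1\le\kappa/\gamma\to0$ and $s_1I=(X+O(\varepsilon_N))I/\gamma$. The claim follows from \eqref{eq:balance} with $f=g(X)/X$.

\emph{Case (b).} By \eqref{eq:s1} we may take $f=g(X)/s_1$, which gives $g(X)I\approx g(X)(1/s_1-1)$. Since $Y/N=\sum_{k\ge1}s_k$, it remains to prove
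\begin{equation}\label{eq:loceq}
\Big\langle\,\Big|s_1-\rho_{d_*}\Big(\sum_{k\ge1}s_k\Big)\Big|\,\Big\rangle\to0 .
\end{equation}
Let $f$ be a Lipschitz function of finitely many $s_k$. Then $\A(fI/N)=f(1-s_1-\chi)+O((1+I)/N)$, so
\begin{equation}\label{eq:replace}
f\,(1-\chi)\approx f\,s_1 .
\end{equation}
By uniform approximation, this extends to continuous $f$.

The profile $s$ lies in the set $\mathcal K=\{1\ge s_1\ge s_2\ge\dots\ge0:\sum_kks_k\le C\}$, which is compact in $\ell^1$. We will find continuous functions $D_k\ge0$ on $\mathcal K$ with $\av{D_k}\to0$, such that the function averaged in \eqref{eq:loceq} vanishes wherever all the $D_k$ do. By compactness, for each $\varepsilon>0$ that function is at most $\varepsilon$ plus a finite linear combination of the $D_k$. This implies \eqref{eq:loceq}.

Suppose first that $d_*=\infty$. Since $(1-s_1)\pi(Ns_1)\le1/\lfloor d\rfloor\to0$,
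\[
\A\tfrac12(1-s_1)^2=-(1-s_1)(1-\chi-s_1+s_2)+o(1).
\]
By \eqref{eq:dynkin} and \eqref{eq:replace}, $\av{(1-s_1)s_2}\to0$. If $(1-s_1)s_2=0$, then $s_1=\min\{\sum_ks_k,1\}$. So this one function suffices.

Now let $d_*<\infty$. Put $\varphi=\varphi_{d_*}$, define $\sigma_k$ with this $\varphi$, and note that $\pi(Ns)\to\varphi(s)$ uniformly. Let $r_k=\sigma_k^{-1}(s_k)$ and
\[
f_k(s)=s_1\big(\varphi(s_{k-1})-\varphi(s_k)\big)-s_k+s_{k+1}.
\]
For fixed $n$, apply \eqref{eq:dynkin} to the $C^1$ function $\sum_{k=1}^n\int_0^{s_k}\sigma_k^{-1}$, and then use \eqref{eq:replace}. This gives $\sum_{k=1}^nr_kf_k(s)\approx0$.

We bound this sum by comparing $s$ with every equilibrium, in the manner of Kruzhkov's entropies \cite{Kru}. Fix $\rho\in(0,1)$, and put
\[
\Delta_k=s_k-\sigma_k(\rho),\qquad\Delta_k'=\varphi(s_k)-\varphi(\sigma_k(\rho)),\qquad\xi_k=\ind\{\Delta_k>0\}.
\]
Then $\Delta_0'=0$, the numbers $\Delta_k$ and $\Delta'_k$ have the same sign, and $\xi_k=\ind\{\rho<r_k\}$ for $k\ge1$. Since $f_k(\sigma(\rho))=0$,
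\[
f_k(s)=\Delta_1\big(\varphi(s_{k-1})-\varphi(s_k)\big)+\rho(\Delta'_{k-1}-\Delta'_k)+(\Delta_{k+1}-\Delta_k).
\]
Multiply by $\xi_k$ and sum over $1\le k\le n$. The first terms contribute at most $\Delta_1^+$. The second contribute at most $\rho\sum_k\big((\Delta'_{k-1})^+-(\Delta'_k)^+\big)\le0$. The third contribute
\[
-\Delta_1^+-\sum_{k=1}^{n-1}|\Delta_{k+1}|\ind\{\xi_k\ne\xi_{k+1}\}+\xi_n\Delta_{n+1}.
\]
Integrating over $\rho$ gives
\[
\sum_{k=1}^nr_kf_k(s)\le s_{n+1}-\sum_{k=1}^{n-1}D_k,\qquad
D_k=\Big|\int_{r_k}^{r_{k+1}}|s_{k+1}-\sigma_{k+1}(\rho)|\,d\rho\Big| .
\]
As $s_{n+1}\le C/n$, letting $N\to\infty$ and then $n\to\infty$ shows that $\av{D_k}\to0$ for every $k$. If all $D_k$ vanish, then every $r_k$ equals $r_1=s_1$, so that $\sum_ks_k=m_{d_*}(s_1)$. This proves \eqref{eq:loceq}.
\end{proof}

\subsection{Averaging with vanishing spare capacity}

When $\gamma\to0$, queues have length of order $1/\gamma$, and idle servers exist only a fraction $O(\gamma)$ of the time. Errors in the idle count must be $o(\gamma)$, and $\gamma$ may be smaller than any given function of $N$. The preceding argument is too coarse for this. We first compute the average of $\chi$, and then show that two or more idle servers occur too rarely to matter.

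The first test function comes from a formal observation, which is not used in the proof. For $\theta\sim c\gamma$, the rescaled profile obeys a viscous Burgers equation, and the Cole--Hopf transformation \cite{Hopf} makes that equation linear. We therefore exponentiate the tail sums of the profile.

\begin{proof}[Proof of Lemma~\ref{lem:avg} in case {\rm(c)}]
Note that $\theta/\gamma\to c$.

\emph{Step 1: the average of $\chi$.} Let $e_\alpha(v)=(e^{\alpha v}-1)/\alpha$, with $e_0(v)=v$. Suppose first that $c<\infty$, and take $\alpha=\theta N/(N-1)=O(\gamma)$. By \eqref{eq:pi}, $\pi(Ns)=s(1-\alpha+\alpha s)$. Define
\[
v_k=\sum_{j\ge k}s_j,\qquad w_k=e^{\alpha v_k},\qquad H=\sum_{k\ge2}e_\alpha(v_k).
\]
We have $v_1=X/\gamma$, so $1\le w_k\le C$. A transition at server $i$ changes at most $y_i$ of the numbers $v_k$ with $k\ge2$, each by $1/N$. By \eqref{eq:dom}, the second-order Taylor terms in $\A H$ are thus $O(\alpha Y/N^2)=O(1/N)$. Hence
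\begin{equation}\label{eq:AH}
\A H=(1-\chi)\frac\lambda N\sum_{k\ge1}w_{k+1}\pi(Ns_k)-\sum_{k\ge1}w_ks_k+w_1s_1+O(1/N).
\end{equation}
Since $w_{k+1}=w_ke^{-\alpha s_k}$,
\[
w_{k+1}\,s_k(1-\alpha+\alpha s_k)=w_ks_k\big(1-\alpha+O(\alpha^2)\big),\qquad
e_\alpha(v_k)-e_\alpha(v_{k+1})=w_ks_k\big(1+O(\alpha)\big).
\]
The second relation telescopes to $\sum_{k\ge1}w_ks_k=(1+O(\alpha))e_\alpha(v_1)=O(1/\gamma)$. Substitute both in \eqref{eq:AH}, and use $\alpha e_\alpha(v_1)=w_1-1$:
\begin{equation}\label{eq:CH}
\A H=1-\chi e_\alpha(v_1)-w_1(1-s_1)+O(\gamma+\chi+1/N).
\end{equation}
From $\A(I/N)\ge1-s_1-2\chi$, \eqref{eq:dynkin} and \eqref{eq:avI}, we get $\av{1-s_1}\to0$. Also $\gamma e_\alpha(v_1)=e_{\alpha/\gamma}(X)=e_c(X)+o(1)$.

Now let $\hat g=g((S-N)/L)$, which equals $g(X)+o(1)$. Its jumps are at most $C/L$, and $|\A\hat g|\le C(1+I/\gamma)/\Theta$. The bound on $\sum_ix_i^2$ and \eqref{eq:dom} give
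\[
\|H\|\le\frac C{\gamma^2}=\frac{C\Theta}N,\qquad
|\Gamma(\hat g,H)|\le\frac{CY}{LN}\le\frac CN,\qquad
\Gamma(\hat gH)\le\frac C{N\gamma^2}.
\]
Thus $\A(\hat gH)\approx0$ and $H\A\hat g+\Gamma(\hat g,H)\approx0$, whence $\hat g\A H\approx0$. By \eqref{eq:CH}, $g(X)e_c(X)\chi/\gamma\approx g(X)$. Replacing $g$ by $g/e_c=gb$ gives
\begin{equation}\label{eq:chi}
g(X)\chi/\gamma\approx g(X)b(X).
\end{equation}

If $c=\infty$, use the same $H$ with $\alpha=c'\gamma$ for a fixed $c'>0$. Then $\alpha\le\theta$ for large $N$, so $\pi(Ns)\le s(1-\alpha+\alpha s)$ and \eqref{eq:CH} holds as an upper bound. Choose $0\le g\le1$ with $g=1$ on $[\eta,\kappa]$. The same argument gives $\limsup_N\av{\chi\ind\{X\ge\eta\}}/\gamma\le T/e_{c'}(\eta)$. Letting $c'\to\infty$, we find
\begin{equation}\label{eq:cinf}
\av{\chi\ind\{X\ge\eta\}}=o(\gamma)\qquad\text{for all }\eta>0,\ \text{ if }c=\infty .
\end{equation}
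So \eqref{eq:chi} holds in this case too.

\emph{Step 2: from $\chi$ to $I$.} It remains to show that $\av{(I-\chi)\ind\{X\ge\eta\}}=o(\gamma)$ for every $\eta>0$. Let $p=(N-I-R)/N$ be the fraction of servers with exactly one task. While $I>0$, $X$ can only decrease. So \eqref{eq:I2} gives
\[
\A\Big(\frac{\ind\{X\ge\eta\}}N\binom I2\Big)\le\ind\{X\ge\eta\}\Big(\chi p-\Big(\frac\lambda N-p\Big)(I-\chi)\Big).
\]
The test function is at most $N=\gamma^2\Theta$. By \eqref{eq:s1}, $\lambda/N-p$ is bounded below by a positive constant on $\{X\ge\eta\}$. In view of \eqref{eq:dynkin}, it therefore suffices to prove
\begin{equation}\label{eq:chip}
\av{\chi\,p\,\ind\{X\ge\eta\}}=o(\gamma).
\end{equation}
For $c=\infty$ this follows from \eqref{eq:cinf}. So assume from now on that $\theta\le C\gamma$.

\emph{Step 3: pairs of short queues.} Let $h(x,y)=xy/(x+y)$, with $h(0,0)=0$. This function is non-decreasing and $1$-Lipschitz in each variable. For $x,y\ge1$ and $n=x+y$, the sum of its second differences in $x$ and in $y$ equals $-2(x^2+y^2)/(n^3-n)\le-1/n$. Put
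\[
\Phi=\frac1{N^2}\sum_{i\ne j}h(x_i,x_j),\qquad B=\frac1{N^2}\sum_{i\ne j}\frac1{1+x_i+x_j}\le1 .
\]
An arrival raises $\Phi$ by at most $2/N$. When $I=0$, it is routed uniformly with probability $1-\theta$. Hence $\A\Phi\le-B+3\chi+2\theta$. Since $\|\Phi\|\le C/\gamma$, \eqref{eq:dynkin} and \eqref{eq:avI} give $\av B\le C\gamma$.

Let $B_u=N^{-2}\sum_{i\ne j}(1-u)^{x_i+x_j}$, so that $B=\int_0^1B_u\,du$. Because $\int_{\sqrt\gamma}^{1/2}du/u\to\infty$, there is a deterministic $u=u_N\in[\sqrt\gamma,1/2]$ with $u\av{B_u}=o(\gamma)$. Let $F=F_u$ for this $u$, and note that $1/(u\Theta)=o(\gamma)$. The lower bound in \eqref{eq:F} gives $u\av F\le C\gamma$. Since $F^2\le B_u+F/N$, it follows that $u\av{F^2}=o(\gamma)$.

Now apply \eqref{eq:dynkin} to $F^2$, using $\A F^2=2F\A F+\Gamma(F)$, \eqref{eq:F} and \eqref{eq:GF}:
\[
2\av{\chi F(1-F)}\le4u\av{F^2}+\frac{2\gamma T+\av{3uF+\chi+\theta}}N+\frac2{u\Theta}=o(\gamma).
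\]
On $\{X\ge\eta\}$, the servers with $x_i\ge\gamma^{-1/2}$ hold at least $\eta L/2$ tasks. By the Cauchy--Schwarz inequality there are at least $\eta^2N/(4\kappa')$ such servers. Each has $(1-u)^{x_i}\le e^{-1}$, so $1-F$ is bounded below by a positive constant on $\{X\ge\eta\}$. Finally $p\le2F$, and \eqref{eq:chip} follows.
\end{proof}

\section{Convergence in steady state}\label{sec:steady}

All expectations in this section are stationary.

\begin{proposition}\label{prop:mom}
The following bounds hold uniformly in $d$.
\begin{enumerate}[\normalfont(i)]
\item For every $\bar\gamma>0$ and integer $n\ge1$ there is $C$ such that $\E S^n\le CL^n$ for all $\gamma\le\bar\gamma$ and all large $N$.
\item If $12\le\gamma\le\sqrt N$, then $\E R^2\le CL^2$ and $\E U\le CL/\gamma$, with $C$ absolute.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:steady}]
We check that the stationary laws satisfy the hypotheses of Theorem~\ref{th:main}. We have $\E I=\gamma=o(L)$. By Proposition~\ref{prop:mom}, $Y/L$ is uniformly integrable, and in cases (b) and (c) so are all its powers. In case (a), part (ii) gives \eqref{eq:init}.

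In cases (b) and (c), fix a large $r$, and use Lemma~\ref{lem:lyap} with $K=\lceil r/\gamma\rceil$ and $\delta=1/60$. By concavity, $0=\E\A\log(r+G_\delta)\le\E[\A G_\delta/(r+G_\delta)]$. Therefore
\[
\tfrac12\PP(J_\delta\ge r)\le\E\frac{J_\delta}{r+G_\delta}\le\frac1r+40\,\PP(S>NK/4)\le\frac Cr ,
\]
with $C$ independent of $r$. On $\{J_\delta<r\}$ we have, for $j\ge2$,
\[
\sum_i(x_i-jK)^+\le\frac{\sum_i((x_i-K)^+)^2}{(j-1)K}\le\frac{2NKr}{\delta^2(j-1)}\le\frac{Cr^2L}{j-1}.
\]
Letting $j\to\infty$ and then $r\to\infty$ gives \eqref{eq:init}.

By Theorem~\ref{th:main}, every subsequential limit $\mu$ of the laws of $Y/L$ is the marginal law of a stationary solution of \eqref{eq:sde}. That solution spends zero time at $0$, so $\mu(\{0\})=0$. It\^o's formula gives $\int(g'+(b-1)g)\,d\mu=0$ for all $g\in C_c^\infty(0,\infty)$. Hence $\exp(x-\int_1^xb)\,\mu(dx)$ has zero distributional derivative on $(0,\infty)$, and $\mu=\mu_b$. Uniform integrability gives the claims about moments.
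\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
In both parts we may assume $\gamma\le\sqrt N$. Let $\psi\ge0$ be non-decreasing and of polynomial growth. While $I>0$, $\psi(Y)$ can only decrease. So the test function $\psi(Y)\binom I2$ and \eqref{eq:I2} give
\begin{equation}\label{eq:IR}
\E[\psi(Y)IR]\le(\lambda+\gamma^2/4)\,\E[\psi(Y)\chi]\le2N\,\E[\psi(Y)\chi].
\end{equation}
Let $\Psi=\sum_i\binom{y_i}2$ and $\widetilde Y=\sum_{k\ge2}Q_k^2/N$, so that $\widetilde Y\le RY/N$. By \eqref{eq:pi},
\begin{equation}\label{eq:Psi}
\A\Psi\le\frac\lambda N(1-\chi)\big(Y-\theta(Y-\widetilde Y)\big)-U\le N-\chi Y-\theta(1-\chi)(Y-\widetilde Y).
\end{equation}

(i) Put $Z=S+N$ and $z_n=\E Z^n$, and note that $N+Y\le Z\le2N+Y$. We show that $z_{n+1}\le CLz_n$ for each $n\ge0$. Expand $0=\E\A(\Psi Z^n)$ by the product rule. We have
\[
\A Z^n\le\big(Z^n-(Z-1)^n\big)(I-\gamma)+CNZ^{n-2}.
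\]
The function $\Psi\,(Z^n-(Z-1)^n)$ is increasing, so its product with $I-\gamma$ has non-positive mean by Proposition~\ref{prop:assoc}. Also $\Psi\le Z^2$, and $\Gamma(\Psi,Z^n)\le CZ^n$ by \eqref{eq:dom}. Thus $-\E[Z^n\A\Psi]\le CNz_n$, and \eqref{eq:Psi} gives
\begin{equation}\label{eq:m1}
\E[Z^nY\chi]+\theta\,\E[Z^n(Y-\widetilde Y)]\le CNz_n .
\end{equation}

Next, $Z-\widetilde Y/2$ is non-negative and increasing. So \eqref{eq:cov1} applies with $\psi(S)=Z^{n+1}$ and $f=Z^n\widetilde Y/2$. By \eqref{eq:IR} and \eqref{eq:m1},
\[
\E[fI]\le\frac CN\,\E[(N+Y)^nYIR]\le C\,\E[Z^nY\chi]\le CNz_n .
\]
Hence $\E[Z^n\widetilde Y]\le CLz_n$. With \eqref{eq:m1}, this yields $\theta z_{n+1}\le C(N+\theta L)z_n$. Writing $q=\PP(I>0)$, we also get $qz_{n+1}\le CNz_n$ from \eqref{eq:cov2} and \eqref{eq:m1}. Therefore
\[
z_{n+1}\le C\Big(L+\frac N{q+\theta}\Big)z_n ,
\]
and it remains to show that $q+\theta\ge\gamma/C$.

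By \eqref{eq:F}, $3q+\theta\ge u\,\E F_u$. On the other hand,
\[
(1-F_u)^2\le\frac u{N^2}\sum_{i,j}\min\{x_i,x_j\}\le u(1+\widetilde Y/N).
\]
Take $u=1/(4+4\E\widetilde Y/N)$. Then $\E F_u\ge1/2$. The case $n=0$ above gives $\E\widetilde Y\le CL$, so $u\ge\gamma/C$, as required.

(ii) Let $\psi(S)=((S-N)^+)^2$ and $f=(S-N)^+(R-I)^+$. Since $S-N=(R-I)+U$, the function $(S-N)^+-(R-I)^+$ is non-negative and increasing. Hence so is $\psi(S)-f$. Moreover $f\le YR\le f+2IY$.

By \eqref{eq:cov1} and \eqref{eq:IR}, $\gamma\E f\le N(4\E Y+1)$. By Proposition~\ref{prop:assoc}, $\E[IY]\le\gamma\E Y\le L\,\E Y$. Thus $\E[YR]\le L(6\E Y+1)$. The test function $\binom Y2$ gives $\lambda\E[(1-\chi)Y]=\E[R(Y-1)]$. So the first inequality in \eqref{eq:Psi} yields
\[
\E U\le\E[YR]/N\le(6\E Y+1)/\gamma .
\]
As $\E R\le2L$ by \eqref{eq:wait} and $\gamma\ge12$, we conclude that $\E Y\le5L$. Both bounds follow, since $R^2\le YR$.
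\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Little's law the mean waiting time is $\E Y/\lambda$, and $T_N=1+\E Y/\lambda$. Suppose $b\ge\tilde b$ are two different drifts of the above kind. The density of $\mu_b$ with respect to $\mu_{\tilde b}$ is then non-decreasing and non-constant, so $\mu_b$ has the strictly larger mean. In particular all these means lie in $[1,2]$.

(i) By passing to subsequences, we may assume (a), (b) or (c). JSQ has $d_*=\infty$ in case (b) and $c=\infty$ in case (c). The drift $b$ is always at least that of JSQ. The two agree exactly when we are in case (a), in case (b) with $d_*=\infty$, or in case (c) with $c=\infty$. This is condition \eqref{eq:crit}, and Theorems~\ref{th:main} and~\ref{th:steady} give the claim.

(ii) Consider any sequence $\lambda_N$, and pass to a subsequence of type (a), (b) or (c).

Suppose $\gamma\to\infty$. We claim that $\E Y/\lambda\to0$, so that the ratio of sojourn times tends to one. If $\lambda\ge N/2$, use Proposition~\ref{prop:couple} to compare with the system whose spare capacity is $\min\{\gamma,\sqrt N\}$. Proposition~\ref{prop:mom}(ii) then gives $\E Y=o(N)$. If $\lambda<N/2$, then \eqref{eq:Psi} gives $\E U\le\E Y/2$, so $\E Y/\lambda\le2\PP(I=0)\to0$ by \eqref{eq:wait}.

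In the other two cases Theorem~\ref{th:steady} applies. The limiting ratio of sojourn times lies between one and the ratio of the means of the two limit laws, which is at most $2$. It equals $2$ when $d=1$ and $\gamma\to0$. Hence $r_N(1)\to2$. If $d_N\to\infty$, the limiting ratio is always one, so $r_N(d_N)\to1$. If instead $d_N$ converges along a subsequence, the choice $\gamma=1$ gives a limiting ratio above one.

Finally, fix an integer $d\ge2$. Only case (b) can give a ratio above one. Let $b_d$ and $b_\infty$ be the drifts of JIQ($d$) and JSQ. Since $\sigma_k(\rho)=\rho^{1+d+\dots+d^{k-1}}$, Fubini's theorem gives
\begin{align*}
\int_0^\infty(b_d-b_\infty)\,dx&=\int_0^\infty\Big(\frac1{\rho_d(m)}-\frac1{\rho_\infty(m)}\Big)dm
=\int_0^1\frac{m_d(\rho)-\rho}{\rho^2}\,d\rho\\
&=\sum_{k\ge1}\frac1{d+\dots+d^k}\le\frac1{d-1}.
\end{align*}
So the density of $\mu_{b_d}$ with respect to $\mu_{b_\infty}$ is at most $e^{1/(d-1)}$, whatever the value of $\gamma_*$. The same bound holds for the ratio of their means.
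\end{proof}

\section{Conclusion}\label{sec:concl}

We have found the diffusion and stationary limits of the JIQ($d$) schemes at every load heavier than the Halfin--Whitt regime. Knowing which servers are idle is enough for optimality exactly when the spare capacity diverges. When the spare capacity is of order one, the sample size must diverge, though at any rate. When it vanishes, a second sample for a fraction of the tasks much larger than $\gamma_N$ is necessary and sufficient.

Several questions remain. Our limit theorems assume infinite buffers, and losses from finite buffers would change the scales. The compactness arguments give no rate of convergence. The proofs also use exponential service times throughout, and we do not know whether criterion \eqref{eq:crit} holds for other service distributions.

\end{document}
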